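\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\alg}{{\normalfont\textsc{Alg}}}
\newcommand{\opt}{{\normalfont\textsc{Opt}}}
\newcommand{\hW}{\hat{W}}
\newcommand{\bW}{\bar{W}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Sharper Bounds to Schedule Jobs with \\ Online Precedence Constraints and Weight Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study non-clairvoyant minimization of the total weighted completion time when precedence constraints are revealed online and the scheduler is told the total weight that depends on each available job. For chains and out-forests on identical machines, Lassota, Lindermayr, Megow, and Schl\"oter obtained the competitive ratio~$6$. J\"ager and Warode improved it to~$3$, and they achieve~$3$ for every precedence graph that is known in advance. We show that the best deterministic ratio depends on the topology. It is exactly~$2$ for chains, it lies between~$2.0005$ and~$11/4$ for out-forests, and it is exactly~$3$ for known in-forests and general graphs. On a single machine, we also determine the optimal deterministic ratios for out-forests under weaker information: $1+\sqrt{\eta}$ for weight predictions of distortion~$\eta$, and the harmonic number~$H_\omega$ for weight order predictions on graphs of width~$\omega$.
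\end{abstract}

\section{Introduction}

A computation that runs on a cluster often unfolds while it is executed: a finished job spawns further jobs, of which the scheduler knew nothing before. If jobs have priorities and unknown running times, this leads to \emph{non-clairvoyant} scheduling with \emph{online precedence constraints}, with the total weighted completion time as the objective.

Without further information, the competitive ratio of this problem is linear in the number of jobs, since a valuable job may hide behind any of many worthless ones. Lassota, Lindermayr, Megow, and Schl\"oter~\cite{LLMS23} showed that for out-forests, one number per visible job removes this obstacle, namely the total weight of the job and its successors. Their main algorithm uses these numbers in a weighted round robin rule. They proved that it is $4$-competitive on a single machine and $6$-competitive on identical parallel machines.

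J\"ager and Warode~\cite{JW24} lowered these factors to~$2$ and~$3$, and extended both to arbitrary precedence graphs that are known in advance. The factor~$2$ is optimal~\cite{MPT94}. On parallel machines, however, the factor~$2$ was known only in the absence of precedence constraints~\cite{BBEM12}. To our knowledge, the gap between~$2$ and~$3$ has remained open, even for chains. This motivates the following question.
\begin{quote}
\emph{For which precedence constraints are parallel machines as easy as a single machine, and how much is lost for the others?}
\end{quote}
We answer it exactly for chains and for general graphs, and we show that out-forests lie strictly in between. One of our tools also yields optimal bounds for inaccurate weights and for the case that only their order is known.

\subsection{Problem Definition and Prediction Models}

We follow the model of~\cite{LLMS23}. There are $m$ identical machines and a set~$J$ of~$n$ jobs. Job~$j$ has a size~$p_j \ge 0$ and a weight~$w_j \ge 0$, and we write $w(X)=\sum_{j\in X}w_j$. The precedence constraints form an acyclic graph of width~$\omega$. It is an \emph{out-forest} if each job has at most one direct predecessor (its \emph{parent}), an \emph{in-forest} if each job has at most one direct successor, and a set of \emph{chains} if it is both.

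Time is continuous. The set~$F_t$ of \emph{front jobs} consists of the unfinished jobs whose predecessors are all finished at time~$t$. A schedule gives each~$v\in F_t$ a rate~$R_v^t\in[0,1]$ with~$\sum_v R_v^t\le m$. Such rates can be realized with preemption and migration~\cite{McN59}. Job~$j$ finishes at the time~$C_j$ at which it has received~$p_j$ units of work; a job of size zero finishes as soon as its predecessors have. The objective is~$\sum_j w_jC_j$, and $\alg$ and $\opt$ denote its value for an algorithm and for an optimal offline schedule. An algorithm is $\rho$-competitive if $\alg\le\rho\cdot\opt$ on all instances. All algorithms in this paper, including those in lower bounds, are deterministic.

An algorithm learns of a job, its weight, and its parent when the job becomes a front job. It learns the size only on completion. Let~$S(v)$ consist of~$v$ and all its successors, and let~$W_v=w(S(v))$. We use two of the prediction models of~\cite{LLMS23}.
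\begin{list}{}{}
\item[\emph{Weight predictions:}] The algorithm is given an estimate~$\hW_v$ of~$W_v$.
\item[\emph{Weight order predictions:}] The algorithm is given an order of the front jobs, which is correct if~$W_v$ is non-increasing along it.
\end{list}
\emph{Static} predictions are given for~$F_0$ only, and \emph{adaptive} ones are given whenever~$F_t$ changes.

In an out-forest, the sets~$S(v)$ with $v\in F_t$ partition the unfinished jobs. Hence, every schedule satisfies
\begin{equation}\label{eq:cost}
\sum_j w_jC_j=\int_0^\infty\sum_{v\in F_t}W_v \dd t .
\end{equation}
When proving upper bounds we assume~$p_v>0$ for all~$v$. Indeed, a job of size zero can be merged into its parent, or deleted if it is a root, without changing the cost of any schedule. Algorithms with weight predictions postpone the jobs with~$W_v=0$ to the very end, so for these algorithms we also assume~$W_v>0$.

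\subsection{Our Results}

Table~\ref{tab:summary} compares our bounds with the earlier ones.

\begin{table}[tb]
\caption{Competitive ratios of deterministic non-clairvoyant algorithms. The distortion of the predictions is~$\eta$, and $H_k=1+\frac12+\dots+\frac1k$. The lower bound~$2.0005$ holds for suitable large~$m$.}
\label{tab:summary}
\centering
\small
\begin{tabular}{llcccll}
\toprule
Information & Topology & Machines & \cite{LLMS23} & \cite{JW24} & New upper & Lower \\
\midrule
Static weights & Chains & $m$ & $6$ & $3$ & $2$ & $2$ \\
Adaptive weights & Out-forests & $m$ & $6$ & $3$ & $11/4$ & $2.0005$ \\
Graph and weights & In-forests, DAGs & $m$ & -- & $3$ & -- & $3-\bigO(1/\sqrt m)$ \\
\midrule
Distorted weights & Out-forests & $1$ & $\bigO(\eta)$ & -- & $1+\sqrt\eta$ & $1+\sqrt\eta$ \\
Distorted weights & Chains & $m$ & -- & -- & $1+\sqrt\eta$ & $1+\sqrt\eta$ \\
Adaptive order & Out-forests & $1$ & $4H_\omega$ & -- & $H_\omega$ & $H_\omega$ \\
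\bottomrule
\end{tabular}
\end{table}

\paragraph{Reliable additional information}
Our main results are a $2$-competitive algorithm for chains (Theorem~\ref{thm:chains}) and an $11/4$-competitive algorithm for out-forests (Theorem~\ref{thm:forests}), both on any number of machines. The first bound is optimal for every~$m$.

For chains, we keep the algorithm of~\cite{LLMS23} and change the analysis. We cut off each remaining chain weight at the current price of machine time. The weight below the price is compared to a single fast machine, and the weight above it costs the algorithm no more than it costs any schedule.

This argument fails for out-forests, because a heavy job can split into many light ones and raise the price. We therefore use a different algorithm, which lets jobs catch up if they have received little work relative to their weight. We bound each completion time in two ways, and show that the two bounds cannot be weak for too many pairs of jobs at once.

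Two lower bounds show that the restrictions on the topology are necessary. The ratio~$2$ is impossible for out-forests (Theorem~\ref{thm:lb-forests}), and no constant below~$3$ is possible for in-forests (Theorem~\ref{thm:lb-dag}). Both hold even if the graph and all weights are known. In particular, the factor~$3$ of J\"ager and Warode is optimal. We do not determine the exact ratio for out-forests.

\paragraph{Learning-augmentation}
For adaptive weight predictions of distortion~$\eta$, we improve the linear error dependency of~\cite{LLMS23} to~$1+\sqrt\eta$ and prove a matching lower bound (Theorems~\ref{thm:distortion} and~\ref{thm:lb-distortion}). For weight order predictions, we remove the factor~$4$ from the guarantee of~\cite{LLMS23} and show that the resulting bound~$H_\omega$ for correct orders is optimal (Theorems~\ref{thm:order} and~\ref{thm:lb-order}).

\subsection{Further Related Work}

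Without precedence constraints, the optimal non-clairvoyant ratio is~$2$. This was shown by Motwani, Phillips, and Torng~\cite{MPT94} for unit weights, by Kim and Chwa~\cite{KC03} for general weights, and by Beaumont et al.~\cite{BBEM12} for weighted jobs on identical machines, using the rule WDEQ (weighted dynamic equipartition). For known precedence graphs, the first constant ratio was~$10$~\cite{GGKS19}, followed by~$8$~\cite{Jag21}. Both results also allow release dates.

Cutting a schedule into intervals of constant rates and bounding the optimum interval by interval is an established technique~\cite{DGBL00,BBEM12,JW24,JLM24}. Our Theorem~\ref{thm:rates} builds on the single-machine argument in~\cite{JW24}, to which it adds the truncation of weights and the treatment of arbitrary rates.

Our algorithm for out-forests extends Weighted Shortest Elapsed Time First (WSETF). On one machine with release dates, WSETF is $2$-competitive~\cite{JSSW22}, whereas round robin is not~\cite{JLM24}. This is relevant here, since a heavy job acts like a release date for its successors. Recently, J\"ager, Lindermayr, and Zondervan~\cite{JLZ26} proved a lower bound slightly above~$2$ for a different extension of the single-machine problem, polytope scheduling. Agrawal et al.~\cite{ADPZ26} proved strong lower bounds for out-forests that are revealed online, for the maximum flow time objective.

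\section{Weight Value Predictions}

We begin with the lower bounds, then treat correct predictions, and finally allow errors.

Our adversaries use the following device from~\cite{MPT94}. To \emph{freeze} an unfinished job at time~$t$ means to set its size to the work it has received so far plus an arbitrarily small amount, which we omit from calculations. A deterministic non-clairvoyant algorithm cannot notice this before time~$t$, and the job finishes after time~$t$. To bound~$\opt$, we use list scheduling.

\begin{observation}\label{obs:list}
Let $k$ jobs of total size at most~$V$ be available at time~$t_0$. Run them, with priority to smaller jobs, on those of~$M$ machines that are not taken by other jobs, and let these other jobs use at most~$V'$ units of work. Then the $i$th smallest job, of size~$p$, finishes by time $t_0+(V'+iV/k)/M+p$.
\end{observation}

Indeed, while this job waits, all~$M$ machines work on the other jobs or on its $i-1$ predecessors in the list, and the latter have total size at most~$iV/k$.

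The first lower bound combines freezing with a long job hidden among short ones, as in Graham's examples for the makespan~\cite{Gra66}.

\begin{theorem}\label{thm:lb-dag}
For in-forests on~$m$ machines, every non-clairvoyant algorithm has a competitive ratio of at least~$3-\bigO(1/\sqrt m)$, even if it knows the graph and all weights.
\end{theorem}

\begin{proof}
Let $m\ge2$, $k=\lfloor\sqrt m\rfloor$, and~$\varepsilon>0$. There are~$k$ stars. Each has a sink of weight~$1$ and size~$0$, which is preceded by more than~$m/\varepsilon$ sources of weight~$0$. Until time~$1$, a source finishes when it has received work~$\varepsilon$. At most~$m/\varepsilon$ sources finish in this way, so every star has an unfinished source at time~$1$. Call one of them \emph{special} in each star, and freeze all other unfinished sources. The non-special sources have total size at most~$m$. Number the stars by non-decreasing total size of their non-special sources, and give the special source of star~$i$ the size~$\varepsilon+L_i$, where $L_i=\frac ik\cdot\frac{m}{m-k}$.

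The algorithm finishes star~$i$ no earlier than~$1+L_i$. Offline, we run the special sources on~$k$ separate machines and list schedule the other sources, star by star, on the remaining~$m-k$ machines. Then star~$i$ finishes by time~$L_i+\bigO(\varepsilon)$. For $\varepsilon\to0$, the ratio is therefore at least
\[
1+\frac{k}{\sum_iL_i}=1+\frac{2k(m-k)}{(k+1)m}=3-\bigO(1/\sqrt m).\qedhere
\]
\end{proof}

In an out-forest, weight cannot be hidden in this way. An algorithm can still be forced to leave machines idle that the optimum keeps busy. We prove the following in Appendix~\ref{app:lb}.

\begin{theorem}\label{thm:lb-forests}
For out-forests on~$m$ machines, where~$m$ is a sufficiently large multiple of~$1600$, every non-clairvoyant algorithm has a competitive ratio of at least~$2.0005$, even if it knows the graph and all weights.
\end{theorem}

\subsection{Algorithms for Reliable Information}

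Our first tool is a condition on the rates at a single point in time. For non-negative vectors~$u$ and~$R$ indexed by~$F_t$, let
\[
\Psi(u,R)=\sum_{v}u_vR_v+\sum_{\{v,v'\},\,v\ne v'}\min\{u_vR_{v'},\,u_{v'}R_v\}.
\]
This is the optimal cost of scheduling independent jobs with weights~$u$ and sizes~$R$ on one machine.

\begin{theorem}\label{thm:rates}
Consider a schedule for an out-forest on~$m$ machines whose rates change finitely often. Let $\theta(t)\in[0,\infty]$ be a non-increasing step function, where~$\theta\equiv\infty$ unless the graph consists of chains, and let $u^t_v=\min\{W_v,\theta(t)\}$. Suppose that for some~$\rho\ge1$ and all~$t$,
\begin{enumerate}
\item[(i)] $R_v^t=1$ for all~$v\in F_t$ with~$W_v>\theta(t)$, and
\item[(ii)] $\sum_{v\in F_t}u^t_v\le\frac{\rho}{m}\,\Psi(u^t,R^t)$.
\end{enumerate}
Then the cost of the schedule is at most~$\rho\cdot\opt$.
\end{theorem}

We first state the results for chains and for out-forests, and give the two longer proofs afterwards. Both algorithms use the WDEQ rule of~\cite{BBEM12}. To \emph{share} $m'$ machines among a set~$X$ of more than~$m'$ jobs means to give each~$v\in X$ the rate~$\min\{1,W_v/\pi\}$, where the \emph{price}~$\pi\in(0,\infty]$ is the unique value for which these rates sum to~$m'$.

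\paragraph{Static Weight Values for Chains}
In a chain, $W_v$ equals the initial weight of the chain minus the weight of its finished jobs. Thus, correct static predictions suffice to run Algorithm~\ref{alg:chains}, which is the parallel-machine algorithm of~\cite{LLMS23}.

\begin{algorithm}[tb]
\caption{WDEQ on chains, rates at time~$t$}\label{alg:chains}
\begin{algorithmic}[1]
\STATE If $|F_t|\le m$, run every front job at rate~$1$ and set~$\pi(t)=0$.
\STATE Otherwise, share the~$m$ machines among~$F_t$ and let~$\pi(t)$ be the price.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:chains}
With correct static weight predictions, Algorithm~\ref{alg:chains} is $2$-competitive for online chain precedence constraints on any number of identical machines.
\end{theorem}

\begin{proof}
The remaining weight of each chain only decreases, and so does the number of chains. Hence $\pi(t)$ is non-increasing. We apply Theorem~\ref{thm:rates} with~$\theta=\pi$. Condition~(i) holds by definition, and~(ii) is trivial if~$\pi=0$. Otherwise, $u_v=\pi R_v$ and~$\sum_vR_v=m$. Thus, $\sum_vu_v=\pi m$ and $\Psi(u,R)\ge\frac\pi2(\sum_vR_v)^2=\frac\pi2m^2$, which gives~(ii) with~$\rho=2$.
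\end{proof}

The bound is optimal for every~$m$; see~\cite{MPT94} or the case $\eta=1$ of Theorem~\ref{thm:lb-distortion}.

\paragraph{Adaptive Weight Values for Out-Forests}
We assign a \emph{level} to every front job. A root starts at level~$0$, and any other job starts at the level at which its parent finished. While~$v$ runs at rate~$R_v$, its level grows with \emph{speed}~$R_v/W_v$. Algorithm~\ref{alg:forests} prefers low levels.

\begin{algorithm}[tb]
\caption{Lowest Level First, rates at time~$t$}\label{alg:forests}
\begin{algorithmic}[1]
\STATE If $|F_t|\le m$, run every front job at rate~$1$.
\STATE Otherwise, let~$\lambda$ be the level of the $(m+1)$st lowest front job. Run the jobs below level~$\lambda$ at rate~$1$, share the remaining machines among the jobs at level~$\lambda$, and give rate~$0$ to the jobs above~$\lambda$.
\end{algorithmic}
\end{algorithm}

The rates change only finitely often. Between two completions, $\lambda$ moves with speed~$1/\pi$, together with the jobs at level~$\lambda$ that have~$W_v\le\pi$, while heavier jobs fall behind at rate~$1$. The rates change only when~$\lambda$ reaches a job from above, which happens at most~$n$ times, or when a job from below reaches~$\lambda$. Between two events of the first kind, $\pi$ does not increase. A job that falls behind then stays behind, so there are at most~$n$ events of the second kind. We take the rates to be right-continuous.

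\begin{theorem}\label{thm:forests}
With correct adaptive weight predictions, Algorithm~\ref{alg:forests} is $11/4$-competitive for online out-forest precedence constraints on any number of identical machines.
\end{theorem}

\paragraph{Full proof of Theorem~\ref{thm:rates}}
Cut time into intervals of lengths~$\delta_1,\delta_2,\dots$ on which~$F_t$, the rates, and~$\theta$ are constant. Write~$u^k$ and~$R^k$ for the vectors in interval~$k$. For each front job~$v$ of interval~$k$, create a \emph{piece}~$q=(v,k)$ with size~$p_q=\delta_kR^k_v$ and values $W_q=W_v$ and~$u_q=u^k_v$. Replacing every job by the chain of its pieces gives an out-forest of pieces. By~\eqref{eq:cost} and~(i), the cost of the given schedule is
\begin{equation}\label{eq:alg-split}
\sum_k\delta_k\sum_vu_v^k+\sum_q(W_q-u_q)\,p_q .
\end{equation}

An optimal schedule induces completion times~$C_q^*$ of the pieces. Let~$\Delta_q$ be the difference between~$C_q^*$ and the completion time of the parent of~$q$ (which is~$0$ for a root). Then~$\Delta_q\ge p_q$, and~\eqref{eq:cost} gives
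\begin{equation}\label{eq:opt-split}
\opt=\sum_qW_q\Delta_q\ge\sum_qu_q\Delta_q+\sum_q(W_q-u_q)\,p_q .
\end{equation}

Let~$z_q$ be~$u_q$ minus the sum of~$u_{q'}$ over the children~$q'$ of~$q$. We have~$z_q\ge0$. For $\theta\equiv\infty$, it is zero or the weight of a job. For chains, it holds because both~$W_q$ and~$\theta$ are non-increasing along a chain. Since~$u_q$ is the sum of~$z$ over the subtree of~$q$, we get $\sum_qu_q\Delta_q=\sum_qz_qC_q^*$.

Next, $mC_q^*$ is at least the total size of the pieces that finish by time~$C_q^*$. Pieces of the same interval have disjoint subtrees, and no piece finishes before its ancestors. Therefore,
\[
m\sum_qz_qC^*_q\;\ge\;\sum_{q'}p_{q'}\sum_{q:\,C_q^*\ge C^*_{q'}}z_q
\;\ge\;\sum_k\ \sum_{v,v':\,C^*_{(v,k)}\ge C^*_{(v',k)}}\delta_kR^k_{v'}u^k_v
\;\ge\;\sum_k\delta_k\Psi(u^k,R^k).
\]
By~(ii), the first sum in~\eqref{eq:alg-split} is at most~$\rho\sum_qu_q\Delta_q$. Comparing with~\eqref{eq:opt-split} proves the theorem.\qed

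\paragraph{Full proof of Theorem~\ref{thm:forests}}
We need only two properties of Algorithm~\ref{alg:forests}, both immediate from its definition. Let~$v$ be a front job with a rate below~$1$.
\begin{enumerate}
\item[(P1)] The total rate is~$m$, and no job with a positive rate has a higher level than~$v$.
\item[(P2)] No job at the level of~$v$ has a higher speed than~$v$.
\end{enumerate}

We follow each job~$j$ along the path from its root. Let~$L_j$ be the total size of the jobs on this path, including~$j$, and let $\varphi_j$ be the sum of~$p_v/W_v$ over them. The jobs~$v$ on the path divide the range of levels~$[0,\varphi_j)$ into consecutive intervals of length~$p_v/W_v$. Let~$\ell_j(x)=W_v$ on the interval of~$v$. Then
\[
\ell_j \text{ is non-increasing}\qquad\text{and}\qquad\int_0^{\varphi_j}\ell_j(x)\dd x=L_j .
\]
Levels are defined for any schedule. At a time~$t<C_j$, exactly one job on the path is a front job. We denote its level by~$y_j(t)$ and its rate by~$r_j(t)$, and speak of the level, rate, and speed of~$j$. The speed is~$y_j'=r_j/\ell_j(y_j)$. As the weights in~$S(v)$ sum to~$W_v$,
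\begin{equation}\label{eq:work}
\sum_{j:\,C_j>t}w_j\,y_j'(t)=\sum_{v\in F_t}R_v^t\le m .
\end{equation}
We may thus account for work as follows: raising~$y_j$ by~$\mathrm{d}x$ uses $w_j\dd x$ units of work.

Number the jobs by their completion times $C_1^*\le\dots\le C_n^*$ in an optimal schedule. Define
\[
J_x=\{j:\varphi_j>x\}\qquad\text{and}\qquad
P(X)=\sum_{i,j\in X,\ i\le j}w_iw_j=\frac12\Big(w(X)^2+\sum_{j\in X}w_j^2\Big).
\]
Clearly~$C_j^*\ge L_j$. By~\eqref{eq:work}, also $mC_j^*\ge\sum_{i\le j}w_i\varphi_i$, and hence
\begin{equation}\label{eq:opt-pairs}
m\cdot\opt\ge\int_0^\infty P(J_x)\dd x .
\end{equation}

From now on, $C_j$, $y_j$, and~$r_j$ refer to the algorithm's schedule. For~$j\in J_x$, let~$t_j(x)$ be the time at which~$y_j$ passes~$x$. Except for finitely many levels~$x$, which we ignore, this time is unique and $j$ has a positive rate at it. Let
\[
Q_j=\{t<C_j: r_j(t)<1\}
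\]
be the set of times at which~$j$ is \emph{slowed}. We write~$[\,\cdot\,]$ for the indicator of a statement. Our first estimate compares~$C_j$ with the length of the path of~$j$.

\begin{lemma}\label{lem:path}
For every job~$j$,
\[
m(C_j-C_j^*)\le\int_0^{\varphi_j}\Big(\sum_{i\in J_x}w_i\,[t_i(x)\in Q_j]-m\,\ell_j(x)\,[t_j(x)\in Q_j]\Big)\dd x .
\]
\end{lemma}

\begin{proof}
By~(P1), all machines work on levels of at most~$\varphi_j$ during~$Q_j$. By~\eqref{eq:work}, the integral of the first term is therefore~$m|Q_j|$. Outside~$Q_j$, job~$j$ has rate~$1$, so
\[
C_j-|Q_j|=L_j-\int_0^{\varphi_j}\ell_j(x)\,[t_j(x)\in Q_j]\dd x .
\]
The claim follows from~$L_j\le C_j^*$.
\end{proof}

For the second estimate, call a time~$t\in[0,C_j)$ \emph{$j$-busy} if the total rate is~$m$ and all jobs with a positive rate have level at most~$\varphi_j$. Call it \emph{$j$-free} otherwise. By~(P1), every front job of level at most~$\varphi_j$ has rate~$1$ at a $j$-free time. Let~$s_j$ be the supremum of the $j$-free times, or~$0$ if there is none. We also ignore the finitely many levels~$x$ with~$t_i(x)=s_j$ for some~$i$ and~$j$.

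\begin{lemma}\label{lem:prefix}
For every job~$j$,
\[
m(C_j-C_j^*)\le\int_0^{\varphi_j}\sum_{i\in J_x}w_i\Big([i>j]+[i\le j]\,[t_i(x)<s_j]\Big)\dd x .
\]
\end{lemma}

\begin{proof}
Let~$\nu$ be the total length of the $j$-free times. At $j$-busy times all machines work on levels of at most~$\varphi_j$, so
\[
m(C_j-\nu)\le\int_0^{\varphi_j}w(J_x)\dd x .
\]
Job~$j$ has rate~$1$ at all $j$-free times, and thus $\nu\le L_j\le C_j^*$. Now consider $x<\varphi_j$ and $i\in J_x$ with~$i\le j$ and~$t_i(x)>s_j$. At all $j$-free times, $i$ is unfinished and has level at most~$x$, so it has rate~$1$. Hence the path of~$i$ requires at least~$\nu$ time units up to level~$x$, in any schedule. In the optimal schedule, $i$ therefore passes level~$x$ within~$[\nu,C_i^*]\subseteq[\nu,C_j^*]$. By~\eqref{eq:work},
\[
m(C_j^*-\nu)\ge\int_0^{\varphi_j}\sum_{i\in J_x}w_i\,[i\le j]\,[t_i(x)>s_j]\dd x .
\]
Subtracting the two inequalities proves the lemma.
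\end{proof}

Fix a level~$x$ and write~$t_j=t_j(x)$. Consider the jobs~$j\in J_x$ with~$t_j\in Q_j$, and group them into \emph{classes} according to the time~$t_j$. For a class~$K$, let $K^+=\{j\in K:t_j<s_j\}$. We will see that the two estimates are simultaneously weak only for pairs within a class that involve~$K^+$. The next lemma shows that the jobs in~$K^+$ gain from the negative term in Lemma~\ref{lem:path}. It relies on the monotonicity of~$\ell_j$.

\begin{lemma}\label{lem:class}
Every class~$K$ satisfies $m\sum_{j\in K^+}w_j\,\ell_j(x)\ge P(K^+)$.
\end{lemma}

\begin{proof}
Let~$\tau$ be the time at which the jobs of~$K$ pass level~$x$. Each~$j\in K^+$ has rate~$1$ at some $j$-free time in~$(\tau,C_j)$. Let~$\tau_j$ be the first time after~$\tau$ at which~$j$ has rate~$1$. Sort~$K^+$ by non-decreasing~$\tau_j$, and break ties by non-decreasing speed at time~$\tau_j$.

Let~$k$ come after~$j$ in this order. Both jobs are at level~$x$ at time~$\tau$, and both are slowed throughout~$[\tau,\tau_j)$. By~(P2), they move together, so~$y_k(\tau_j)=y_j(\tau_j)$. At time~$\tau_j$, job~$k$ is at least as fast as~$j$. This follows from~(P2) if~$\tau_k>\tau_j$, and from the tie-breaking otherwise. The speed of~$j$ at that time is $1/\ell_j(y_j(\tau_j))\ge1/\ell_j(x)$.

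By~\eqref{eq:work} at time~$\tau_j$, the total weight of~$j$ and the jobs after it is thus at most~$m\,\ell_j(x)$. Multiply by~$w_j$ and sum over~$j\in K^+$. The claim follows because~$P(K^+)$ does not depend on the order of the jobs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Add the estimates of Lemmas~\ref{lem:path} and~\ref{lem:prefix}, multiply by~$w_j$, and sum over~$j$. This gives $2m(\alg-\opt)\le\int_0^\infty\Phi(x)\dd x$, where
\[
\Phi(x)=\sum_{i,j\in J_x,\ i\le j}c_{ij}\,w_iw_j-m\sum_{j\in J_x}w_j\,\ell_j(x)\,[t_j\in Q_j],
\]
with $c_{jj}=[t_j\in Q_j]+[t_j<s_j]\le2$ and
\[
c_{ij}=[t_i\in Q_j]+[t_j\in Q_i]+1+[t_i<s_j]\qquad\text{for }i<j .
\]
If~$t_i\in Q_j$, then $y_j(t_i)\ge x$ by~(P1), that is,~$t_j\le t_i$. So the first two indicators are both~$1$ only if~$t_i=t_j$ and both jobs are slowed at this time. Consequently, $c_{ij}\le3$ unless~$i$ and~$j$ belong to the same class~$K$ and~$j\in K^+$, in which case~$c_{ij}=4$. We obtain
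\[
\Phi(x)\le3P(J_x)+\sum_K\Big(w(K\setminus K^+)\,w(K^+)+P(K^+)-m\sum_{j\in K^+}w_j\,\ell_j(x)\Big).
\]
By Lemma~\ref{lem:class}, the term of class~$K$ is at most
\[
w(K\setminus K^+)\,w(K^+)\le\tfrac14w(K)^2\le\tfrac12P(K).
\]
The classes are disjoint subsets of~$J_x$, so $\Phi(x)\le\frac72P(J_x)$. With~\eqref{eq:opt-pairs}, we conclude that $\alg-\opt\le\frac74\opt$.
\end{proof}

\subsection{Learning-Augmented Algorithms}

We measure the error of adaptive weight predictions as in~\cite{LLMS23}, by the \emph{distortion}
\[
\eta=\max_{v}\frac{\hW_v}{W_v}\cdot\max_{v}\frac{W_v}{\hW_v}.
\]
Jobs with $W_v=\hW_v=0$ are left out of the maxima, and we assume~$\eta<\infty$. The algorithms below do not know~$\eta$, and they are invariant under scaling all predictions. In the analysis we may therefore assume~$W_v\le\hW_v\le\eta W_v$.

\begin{theorem}\label{thm:distortion}
With adaptive weight predictions of distortion~$\eta$, there are $(1+\sqrt\eta)$-competitive non-clairvoyant algorithms for online out-forests on a single machine and for online chains on any number of identical machines.
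\end{theorem}

Both cases follow from Theorem~\ref{thm:rates} and the next inequality.

\begin{lemma}\label{lem:distortion}
Let $\sum_vR_v=m$ and $u_v=d_vR_v$, where $d_v\in[d,\eta d]$ for some~$d>0$. Then $\sum_vu_v\le\frac{1+\sqrt\eta}{m}\Psi(u,R)$.
\end{lemma}

\begin{proof}
Let $\rho=1+\sqrt\eta$ and $g(z)=\frac1m\sum_{v:\,d_v>z}R_v$. Then $\sum_vu_v=m\int_0^\infty g(z)\dd z$ and
\[
\Psi(u,R)\ge\frac12\sum_{v,v'}R_vR_{v'}\min\{d_v,d_{v'}\}=\frac{m^2}2\int_0^\infty g(z)^2\dd z .
\]
We have $g=1$ on~$[0,d)$ and $g=0$ on~$[\eta d,\infty)$, and $g-\frac\rho2g^2\le\frac1{2\rho}$ everywhere. Hence
\[
\int_0^\infty\Big(g(z)-\frac\rho2g(z)^2\Big)\dd z\le d\Big(1-\frac\rho2+\frac{\eta-1}{2\rho}\Big)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distortion}]
On a single machine, use the rates $R_v=\hW_v/\sum_{v'\in F_t}\hW_{v'}$ of~\cite{LLMS23} and~$\theta\equiv\infty$. The ratios~$W_v/R_v$ differ by a factor of at most~$\eta$, so Lemma~\ref{lem:distortion} gives condition~(ii) of Theorem~\ref{thm:rates}.

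For chains, let~$\bW_v$ be the smallest prediction received for~$v$ or one of its predecessors. These values are non-increasing along each chain and satisfy $W_v\le\bW_v\le\eta W_v$. Run Algorithm~\ref{alg:chains} with~$\bW_v$ in place of~$W_v$. Its price~$\pi(t)$ is non-increasing, and we take~$\theta=\pi$. Condition~(i) holds because~$\bW_v\ge W_v$, and~(ii) is trivial if~$\pi=0$. Let~$\pi>0$. If~$\bW_v<\pi$, then $u_v/R_v=\pi W_v/\bW_v$. Otherwise, $u_v/R_v=\min\{W_v,\pi\}$ and $W_v\ge\pi/\eta$. In both cases $u_v/R_v\in[\pi/\eta,\pi]$, and Lemma~\ref{lem:distortion} gives~(ii).
\end{proof}

On a single machine, equal sharing among the front jobs is $\omega$-competitive, and time-sharing combines two algorithms at twice the better of their ratios~\cite{PSK18,LLMS23}. This turns Theorem~\ref{thm:distortion} into the robust guarantee~$2\min\{1+\sqrt\eta,\omega\}$. The dependency on~$\eta$ in Theorem~\ref{thm:distortion} cannot be improved.

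\begin{theorem}\label{thm:lb-distortion}
For all~$m\ge1$ and~$\eta\ge1$, no non-clairvoyant algorithm with adaptive weight predictions of distortion at most~$\eta$ has a competitive ratio below~$1+\sqrt\eta$, even for chains.
\end{theorem}

\begin{proof}
Take~$k$ chains, each consisting of a job of weight~$0$ followed by a job of size~$0$. All predictions are~$1$. Let no job finish until time~$1$, and then freeze the first jobs. Their total size is at most~$m$. Let~$f=1/(1+\sqrt\eta)$. The second job gets weight~$\eta$ in the~$\lfloor fk\rfloor$ shortest chains and weight~$1$ in the others.

For~$k\to\infty$, we have $\alg\ge k(1+(\eta-1)f)-\bigO(1)=k\sqrt\eta-\bigO(1)$. By Observation~\ref{obs:list}, the $i$th shortest chain can be finished by time~$i/k$ plus its own size. Thus,
\[
\opt\le\frac k2\big(1+(\eta-1)f^2\big)+\bigO(1)=\frac{k\sqrt\eta}{1+\sqrt\eta}+\bigO(1).\qedhere
\]
\end{proof}

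\section{Weight Order Predictions}

We turn to adaptive weight order predictions on a single machine. The algorithm of~\cite{LLMS23} gives the $i$th front job in the predicted order the rate~$1/(i\cdot H_{|F_t|})$. We use their error measure in the following form. For~$\epsilon\ge0$, let~$\cL(\epsilon)-1$ be the maximum, over all times and front jobs~$v$, of the number of front jobs~$v'$ that are placed before~$v$ although $W_{v'}<W_v/(1+\epsilon)$. Correct orders have~$\cL(0)=1$.

\begin{theorem}\label{thm:order}
For every~$\epsilon\ge0$, this algorithm has a competitive ratio of at most $H_\omega\cdot\max\{1+\epsilon,\cL(\epsilon)\}$ for online out-forests on a single machine. In particular, it is $H_\omega$-competitive for correct orders.
\end{theorem}

\begin{proof}
Let $M=\max\{1+\epsilon,\cL(\epsilon)\}$. Fix a time and number the front jobs in the predicted order. Consider job~$i$. At least~$i-\cL(\epsilon)$ jobs~$h<i$ have~$W_h\ge W_i/M$, and all jobs~$h<i$ have~$R_h\ge R_i$. Each of these pairs~$\{h,i\}$ contributes at least~$W_iR_i/M$ to~$\Psi(W,R)$. Hence
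\[
\Psi(W,R)\ge\sum_iW_iR_i\Big(1+\frac{\max\{0,i-\cL(\epsilon)\}}{M}\Big)\ge\sum_i\frac{iW_iR_i}{M}\ge\frac{\sum_iW_i}{MH_\omega}.
\]
The claim follows from Theorem~\ref{thm:rates} with~$\theta\equiv\infty$.
\end{proof}

\begin{theorem}\label{thm:lb-order}
On a single machine, no non-clairvoyant algorithm with correct adaptive weight order predictions has a competitive ratio below~$H_\omega$, even for chains.
\end{theorem}

\begin{proof}
Take~$\omega$ chains, each consisting of a job of weight~$0$ followed by a job of size~$0$, and announce the order~$1,\dots,\omega$. Let no job finish until time~$1$, and then freeze the first jobs, with sizes~$e_1,\dots,e_\omega$. Let $\sigma_k=\sum_{i\le k}i\,e_i$. Summation by parts gives
\[
1\ge\sum_ie_i=\sum_{k<\omega}\frac{\sigma_k}{k(k+1)}+\frac{\sigma_\omega}{\omega}.
\]
If $\sigma_k>k/H_\omega$ held for all~$k$, the right side would exceed~$1$. So $\sigma_k\le k/H_\omega$ for some~$k$. Give weight~$1$ to the second jobs of chains~$1,\dots,k$ and weight~$0$ to the others, which agrees with the announced order. Then~$\alg\ge k$, while running the chains in the order~$k,k-1,\dots,1$ costs~$\sigma_k$.
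\end{proof}

\section{Final Remarks}

On identical machines, chains, out-forests, and general precedence graphs have three different optimal deterministic competitive ratios. The first is~$2$ and the last is~$3$. The ratio for out-forests remains open within~$[2.0005,\,2.75]$, and we expect that neither end of this interval is tight. It is also open whether randomization can beat our lower bounds, and what the optimal error dependency is for out-forests on more than one machine.

\appendix

\section{Lower Bound for Out-Forests}\label{app:lb}

We prove Theorem~\ref{thm:lb-forests}. The instance contains many independent jobs and a few trees. If the algorithm neglects the roots of the trees, they turn out to be short. Otherwise they turn out to be long, and most machines idle until the leaves appear. The optimum avoids this idle time by running the roots in a pipeline.

\paragraph{The instance}
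Let $w=1/320$, $g=m/8$, and~$N=m^3$. There are~$N$ isolated jobs of weight~$1/N$ each, and~$g$ trees. Each tree has a root of weight~$0$ with~$N$ children, its \emph{leaves}, of weight~$w/(gN)$ each. The trees thus have total weight~$w$.

No job finishes until time~$1$. Let~$e_v\le1$ be the work that root~$v$ has received by then, and write $\sum_ve_v=am$. The average of the~$e_v$ is~$8a$. At time~$1$ we freeze the isolated jobs, whose total size is then at most~$(1-a)m$.

All asymptotic terms refer to~$m\to\infty$. In both cases below, the total size is~$\bigO(m)$ and every path has size~$\bigO(1)$. So an offline schedule may postpone any set of jobs of total weight~$o(1)$, closed under successors, to the end, at an additional cost of~$o(1)$. We do this for all isolated jobs and leaves that are larger than~$1/m$. There are~$\bigO(m^2)$ of them, each of weight at most~$1/N$. For the remaining ones, the term~$p$ in Observation~\ref{obs:list} is~$o(1)$.

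\paragraph{Case 1: $a\le0.0027$}
Freeze the roots at time~$1$ and give all leaves size~$0$. Then~$\alg\ge1+w$. Offline, start every root at time~$0$ on its own machine, so that the trees cost~$8aw$. Run the isolated jobs on the machines that are free. By Observation~\ref{obs:list}, their average completion time is at most $a+(1-a)/2+o(1)$. Hence $2\,\opt\le1+a+16aw+o(1)=1+1.05\,a+o(1)$, and
\[
\frac{\alg}{\opt}\ge2\cdot\frac{1.003125}{1.002835}-o(1)>2.0005
\]
for large~$m$.

\paragraph{Case 2: $a>0.0027$}
Call a tree \emph{early} if its root has~$e_v>1/6$, and \emph{late} otherwise. The fraction~$q$ of early trees satisfies~$q\le48a$. Freeze the early roots at time~$1$ and give their leaves size~$0$. Give the late roots size~$1$, so that the algorithm finishes none of them before time~$11/6$. Let no leaf of a late tree finish until time~$11/6+200$, and then freeze these leaves. Their total size is at most~$200m$, and
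\begin{equation}\label{eq:lb-alg}
\alg\ge1+qw+(1-q)\,w\,(202-\tfrac16).
\end{equation}

To construct an offline schedule, sort the late trees by non-increasing total size of their leaves. Postpone the first~$200$ of them, which have weight~$o(1)$, and deal the others cyclically into~$200$ batches. Each tree of a batch has at most the average leaf size of the preceding round of~$200$ trees. The leaves of a batch therefore have total size at most~$m$. Each batch has at most~$g/200=m/1600$ trees, and the numbers of trees in two batches differ by at most one.

Reserve~$m/1600$ machines for the late roots, and run the roots of batch~$b$ there during~$[b-1,b]$. With~$\gamma=1600/1599$, there remain~$m/\gamma$ machines, which we use as follows. The completion times are those of Observation~\ref{obs:list}, up to~$o(1)$.
\begin{itemize}
\item The isolated jobs run from time~$0$. They finish by time~$\gamma$, and on average by~$\gamma(1-a)/2$.
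\item Each early root starts at time~$\gamma$ on its own machine. These roots use at most~$am$ units of work and finish by time~$\gamma+1\le2\gamma$. The early trees cost at most~$\gamma qw+8aw$.
\item The leaves of batch~$1$ run from time~$\gamma$ on the machines not taken by early roots. For~$b\ge2$, the leaves of batch~$b$ run from time~$\gamma(a+b)$. In both cases their roots are finished by then. The leaves of batch~$b\ge1$ finish by time~$\gamma(a+b+1)$, and on average by~$\gamma(a+b+\frac12)$. Averaging over~$b=1,\dots,200$ gives~$\gamma(101+a)$.
\end{itemize}
Altogether, $\opt\le\gamma Z/2+o(1)$, where
\[
Z=1-a+2qw+16aw+(1-q)\,w\,(202+2a)\le1+202w<1.64 .
\]
By~\eqref{eq:lb-alg} and~$q\le48a$,
\[
\alg-Z\ge a-qw-16aw-w\big(\tfrac16+2a\big)\ge(1-66w)\,a-\frac w6>0.0016 .
\]
Therefore, for large~$m$,
\[
\frac{\alg}{\opt}\ge2\cdot\frac{1599}{1600}\Big(1+\frac{0.0016}{1.64}\Big)-o(1)>2.0005 .
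\]
This completes the proof of Theorem~\ref{thm:lb-forests}.\qed

\end{document}
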